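\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem*{theorem*}{Theorem}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\vb}{\boldsymbol b}
\newcommand{\vp}{\boldsymbol p}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\spn}{span}

\title{\Large Shallow neural networks approximate on the whole space
exactly the functions that are additive at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\varphi$ be a continuous function on the real line with different
finite limits at $\pm\infty$. We determine the closure, in the supremum
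norm on all of $\RR^n$, of the neural networks with activation $\varphi$
and one hidden layer. A function belongs to it if and only if it is
continuous, has limits along all flags of directions at infinity, and
these limits depend additively on the steps of the flag. Whenever the
limits exist, the error of best approximation is given by an exact
formula. For arbitrary bounded functions it is comparable to a
four-point defect, with a constant of the optimal order $n$. The results
extend to all continuous activations with two different polynomial
asymptotes. For affine asymptotes, as in the case of ReLU, the closure
is obtained for any number of layers.
\end{abstract}

\section{Introduction}

The shallow neural networks on $\RR^n$ with activation
$\varphi \in C(\RR)$ form the vector space
\be
\cN_\varphi \coloneqq \spn\{\, x \mapsto \varphi(a\cdot x+b) :
a \in \RR^n,\ b \in \RR \,\} \, .
\ee
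We call $\varphi$ sigmoidal if it has different finite limits at
$\pm\infty$. By Cybenko's theorem \cite{Cy}, the networks then
approximate every continuous function uniformly on compact sets.
Uniform approximation on the whole space is much more restrictive.
It is known to be possible for continuous functions which tend to a
constant at infinity \cite{It,vN}.

\medskip
Van Nuland \cite{vN} asked precisely which functions can be approximated
on the whole space. He answered the question for activations with equal
finite limits at $\pm\infty$, and for sigmoidal networks with at least
two hidden layers. In Cybenko's case of one sigmoidal layer he showed
that the closure is strictly smaller than for two. To our knowledge this
closure has not been determined, and neither has the one for ReLU.
We determine both here, together with the error of best approximation.

\medskip
Until the last section $\varphi$ is sigmoidal. Functions are real, and
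norms and distances refer to the supremum over $\RR^n$. By a ridge
function we mean a function $x \mapsto g(a \cdot x)$ with
$g \in C([-\infty,\infty])$. Let $\cS$ be the closed span of the ridge
functions and $\cD$ the closed algebra which they generate. According
to \cite{vN}, $\cD$ is the closure of the networks with two or more
hidden layers. Moreover, $\cS$ is the closure of $\cN_\varphi$. To see
this, note that $\cN_\varphi$ contains the constants, so we may assume
$\varphi(-\infty)=0$ and $\varphi(\infty)=1$. If the points
$-\infty = t_0 < t_1 < \dots < t_m < \infty$ cut $[-\infty,\infty]$ into
closed intervals on which $g$ varies by at most $\varepsilon$, then
$g(t_0)+\sum_{i=1}^m (g(t_i)-g(t_{i-1}))\,\varphi(\lambda(t-t_i))$
is uniformly within $(3+\|\varphi\|)\,\varepsilon$ of $g(t)$ for large
$\lambda$.

\medskip
A sequence in $\RR^n$ can escape in several directions at different
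speeds. An \emph{ideal point} is a pair $\xi=(\ve,x)$, where
$\ve=(e_1,\dots,e_k)$ is an orthonormal system, $0 \le k \le n$, and
$x \in \RR^n$ is orthogonal to it. We put $V_0 = \{0\}$ and
$V_j=\spn\{e_1,\dots,e_j\}$. A sequence
$x_m = \sum_j t_{j,m}\, e_j + z_m$, with $z_m \perp V_k$, converges to
$\xi$ if
\be \label{conv}
z_m \to x \, , \qquad t_{k,m} \to +\infty \, , \qquad
t_{j,m}/t_{j+1,m} \to +\infty \quad (1 \le j<k) \, .
\ee
For $k=0$ this means ordinary convergence to $x$. For every
$a \in \RR^n$ the numbers $a \cdot x_m$ then tend to
\be \label{pair}
a \cdot \xi \coloneqq
\begin{cases}
a \cdot x & \text{if } a \perp V_k \, , \\
\pm\infty & \text{if the first nonzero } a \cdot e_j
\text{ has the sign } \pm \, .
\end{cases}
\ee
The set $X$ of ideal points is the astral space of Dud\'ik, Schapire and
Telgarsky \cite{DST}. If a function $f$ has the same limit along all
sequences converging to $\xi$, we denote it by $f(\xi)$.

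\medskip
The limits of ridge functions have a special form. We say that a function
$G$ on $X$ is \emph{additive} if
\be \label{add}
G(\ve,x) = \sum_{j=1}^k A(V_{j-1},e_j) + B(V_k,x) \, , \qquad
A(V,-e) = -A(V,e) \, .
\ee
Here $A(V,e)$ and $B(V,x)$ are defined for subspaces $V$, unit vectors
$e \perp V$ and points $x \perp V$. No continuity or measurability is
required of them. A ridge function with $g(\pm\infty)=c\pm\gamma$ is
additive: take $A(V,e)=\gamma \sgn(a\cdot e)$ and $B(V,x)=g(a \cdot x)$
if $a \perp V$, and $A(V,e)=0$, $B(V,x)=c$ otherwise. (We put
$\sgn 0=0$.)

\medskip
For additive $G$, the sum $G(\ve,x)+G(-\ve,y)$ depends on $\ve$ only
through its span. The failure of this property is measured, for any
bounded function $f$ on $\RR^n$, by the \emph{four-point defect}
\be \label{defect}
\delta(f) \coloneqq \sup\, \limsup_m \,
| f(x_m)+f(y_m)-f(x'_m)-f(y'_m) | \, .
\ee
The supremum extends over all orthonormal systems $\ve,\ve'$ with the same
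span $V$, all $x,y \perp V$, and all sequences converging, in this order,
to $(\ve,x)$, $(-\ve,y)$, $(\ve',x)$, $(-\ve',y)$. Thus $\delta$ is a
seminorm which vanishes on $\cS$ and satisfies $\delta(f) \le 4\|f\|$.
These conditions constrain only finitely many limits at a time, whereas
a uniform approximation must fit all limits at once. Our main result says
that there is nevertheless no further obstruction.

\begin{theorem*}
Let $\varphi$ be sigmoidal and let $f$ be a bounded function on $\RR^n$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $f$ lies in the closure of $\cN_\varphi$ if and only if it has a
limit at every ideal point and these limits form an additive function.
\item If $f$ has a limit at every ideal point, then
\be \label{exact}
\dist(f,\cN_\varphi) = \inf_{G \ \mathrm{additive}} \ \sup_{\xi \in X}
|f(\xi)-G(\xi)| \, .
\ee
\item In general,
\be \label{four}
\tfrac14\, \delta(f) \le \dist(f,\cN_\varphi) \le 4n\, \delta(f) \, .
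\ee
For $n \ge 3$ the factor $4n$ cannot be replaced by a number smaller than
$(n-2)/8$.
\end{enumerate}
\end{theorem*}

Part (ii) applies in particular to every deep sigmoidal network.
Unbounded activations are treated in the concluding remarks. Our proof
proceeds by duality. It relies on the argument of Cram\'er and Wold
\cite{CW} and on the injectivity of the hemispherical transform on odd
measures, cf.\ \cite{Ru}. Contributions from different parts of infinity
are separated by letting the direction $a$ vary. This is a dual form of
the averaging over directions which was applied in \cite{BvN,vN} to
functions vanishing at infinity.

\section{Proof of the theorem}

We first identify $\cD$ with $C(X)$. The topological facts involved are
contained in \cite{DST}, but the argument is short. Relation \eqref{conv}
makes sense for nets. Every net in $\RR^n$ has a subnet which converges
to an ideal point. Indeed, after passing to a subnet, either it converges
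in $\RR^n$, or $|x| \to \infty$ and $x/|x|$ converges to some $e_1$. In
the second case one repeats this step with the projection onto
$e_1^\perp$. The same description shows that limits are unique.
Convergence to $\xi$ implies $a \cdot x \to a \cdot \xi$ for all $a$.
Conversely, it follows from this relation for countably many $a$, namely
for $e_k$, for the vectors $e_j - N e_{j+1}$ with $N \in \NN$, and for a
basis of $V_k^\perp$. Hence $\xi \mapsto (a\cdot\xi)_a$ identifies $X$
with the closure of $\RR^n$ in the compact space
$[-\infty,\infty]^{\RR^n}$, and the traces on $\RR^n$ of the
neighborhoods of any $\xi$ have a countable base. The Stone--Weierstrass
theorem gives $\cD = C(X)$.

\medskip
For a bounded function $f$ on $\RR^n$, let $f^*(\xi)$ and $f_*(\xi)$ be
its upper and lower limits at $\xi$. They are attained along sequences,
and they are upper and lower semicontinuous on $X$, respectively. So
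$f \in \cD$ if and only if $f$ has a limit at every ideal point. In
general, the choice $\ve'=\ve$ and $y_m'=y_m$ in \eqref{defect} yields
$f^*-f_* \le \delta(f)$. On a compact Hausdorff space one can insert a
continuous function between an upper semicontinuous function and a lower
semicontinuous majorant \cite{To}. Applied to $f^*-\delta(f)/2$ and
$f_*+\delta(f)/2$, this provides
\be \label{insert}
\tilde f \in \cD \quad \text{with} \quad
\|f-\tilde f\| \le \delta(f)/2 \, .
\ee

\medskip
We also note that the functions $A,B$ in \eqref{add} can be recovered
from $G$. If $\vb$ is an orthonormal basis of $V$, then
\be \label{recover}
\begin{split}
2A(V,e) &= G((\vb,e),0)-G((\vb,-e),0) \, , \\
2B(V,x) &= G(\vb,x)+G(-\vb,x) \, .
\end{split}
\ee
Hence $A$ and $B$ are bounded if $G$ is, and pointwise limits of additive
functions are additive. This proves the necessity of the condition in
(i). Its sufficiency is a special case of (ii).

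\medskip
In \eqref{exact} the inequality $\ge$ holds because networks are
additive. For the converse, let $f \in C(X)$ and let $G$ be additive with
$d \coloneqq \sup_X |f-G| < \infty$. By the Hahn--Banach theorem it
suffices to prove
\be \label{goal}
\Big| \int f \, d\mu \Big| \le d
\ee
for every signed Radon measure $\mu$ on $X$ of norm one which annihilates
$\cS$. We cannot simply integrate $G$, since it need not be measurable.
We will instead decompose $\mu$ and then move it onto a countable set, in
such a way that it annihilates $G$ and the integral of $f$ hardly changes.

\medskip
For a subspace $V$, let $P_V$ be the orthogonal projection onto $V^\perp$
and $S_V$ the unit sphere of $V^\perp$. The map
$\pi_V(x) = P_Vx/(1+|P_Vx|)$ has a limit at every ideal point $(\ve,x)$.
This limit is $P_Ve_j/|P_Ve_j|$ if $e_j$ is the first member of $\ve$
outside $V$, and it is $\pi_V(x)$ if there is no such member. So $\pi_V$
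extends continuously to $X$. For $a \perp V$ we have
\be \label{radial}
a\cdot\xi =
\begin{cases}
a \cdot y & \text{if } \pi_V(\xi) = y/(1+|y|), \ y \in V^\perp , \\
\pm\infty & \text{if } \pi_V(\xi) = u \in S_V \text{ and }
\pm a \cdot u > 0 \, .
\end{cases}
\ee

\medskip
To deal with the missing case $a \cdot u=0$, let $\lambda$ be the
restriction to $S_V$ of the image of $|\mu|$ under $\pi_V$. We select
subspaces of $V^\perp$ by induction on their dimension $r \ge 1$. Let
$L_r$ be the union of those selected in dimensions less than $r$. A
subspace $U$ of dimension $r$ is selected if $\lambda(U \setminus L_r)>0$
or if $U=V^\perp$. By construction,
\be \label{null}
\lambda(U' \setminus L_r) = 0 \quad
\text{for every subspace } U' \subset V^\perp \text{ with } \dim U' < r \, .
\ee
So the sets $U \setminus L_r$ with $\dim U=r$ intersect pairwise in null
sets, and only countably many subspaces are selected at each stage. We
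enumerate them. For $u \in S_V$, let $U(u)$ be the first among the
selected subspaces of least dimension containing $u$, and put
$V^+(u) = V \oplus U(u)$. This is an even Borel function of $u$ with
countably many values. Applying \eqref{null} to $U' = U \cap a^\perp$,
for each selected $U$ not orthogonal to $a$, we find for every fixed
$a \perp V$ that
\be \label{generic}
a \cdot u = 0 \ \Longrightarrow \ a \perp V^+(u)
\qquad \text{for $\lambda$-almost all } u \in S_V \, .
\ee

\medskip
Now we assign to each $\xi \in X$ a chain of subspaces, starting from
$W_0=\{0\}$. If $\pi_{W_{j-1}}(\xi)$ is a unit vector, we call it $u_j$
and put $W_j = W_{j-1}^+(u_j)$. The dimensions increase strictly, so after
$l \le n$ steps we arrive at $\pi_{W_l}(\xi) = y/(1+|y|)$ for some
$y \in W_l^\perp$, and we stop. The quantities $l$, $W_j$, $u_j$ and $y$
are Borel functions of $\xi$. All $W_j$ belong to the countable family
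$\cV$ obtained from $\{0\}$ by iterating the operations
$V \mapsto V^+(u)$. By \eqref{radial} and \eqref{generic}, for every
fixed $a \in \RR^n$ and $|\mu|$-almost all $\xi$,
\be \label{chain}
a \cdot \xi =
\begin{cases}
a \cdot y & \text{if } a \perp W_l \, , \\
\sgn(a \cdot u_j)\, \infty & \text{if } a \perp W_{j-1} ,\
a \not\perp W_j \, ,
\end{cases}
\ee
and $a \cdot u_j \neq 0$ in the second case.

\medskip
For $V \in \cV$ we define two signed measures. The measure $\alpha_V$ on
$V^\perp$ is the image under $y$ of the restriction of $\mu$ to the set
where $W_l=V$. The measure $\beta_V$ on $S_V$ is the image under $\pi_V$
of the restriction of $\mu$ to the set where $V$ is one of
$W_0,\dots,W_{l-1}$. Thus $\sum_V \|\alpha_V\| \le 1$ and
$\sum_V \|\beta_V\| \le n$. We claim that
\be \label{vanish}
\alpha_V = 0 \quad \text{and} \quad
\beta_V \text{ is invariant under } u \mapsto -u \, , \qquad V \in \cV \, .
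\ee
Let $g \in C([-\infty,\infty])$ with $g(\pm\infty) = \pm\gamma$. Since
$u_j \in W_j$, relation \eqref{chain} says that almost everywhere
\[
g(a \cdot \xi) = 1_{\{a \perp W_l\}}\, g(a \cdot y)
+ \gamma \sum_{j=1}^l 1_{\{a \perp W_{j-1}\}} \sgn(a \cdot u_j) \, .
\]
As $\mu$ annihilates $\cS$, integration gives, for every $a \in \RR^n$,
\be \label{sum}
\sum_{V \in \cV,\ V \perp a} \Big( \int g(a \cdot y) \, d\alpha_V(y)
+ \gamma \int \sgn(a \cdot u) \, d\beta_V(u) \Big) = 0 \, .
\ee

\medskip
Let $V \in \cV$ be different from $\RR^n$, and assume that \eqref{vanish}
holds in all smaller dimensions. Since $\cV$ is countable, Lebesgue almost
every $a \in V^\perp$ is orthogonal only to those members of $\cV$ which
are contained in $V$. Proper subspaces of $V$ contribute nothing to
\eqref{sum}, by assumption. So for these $a$ the term belonging to $V$
vanishes by itself. Taking $g \in C_0(\RR)$, we see that the image of
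$\alpha_V$ under $y \mapsto a \cdot y$ is zero. Hence the Fourier
transform of $\alpha_V$ vanishes almost everywhere, and $\alpha_V=0$.
Taking $g = \tanh$, we then obtain
$\int \sgn(a \cdot u)\, d\beta_V(u)=0$ for almost all $a \in V^\perp$. We
average this equation over $a$ with the Gaussian measure on $V^\perp$ of
mean $z$ and unit covariance. The result is
\be
\int \operatorname{erf}\big(z \cdot u/\sqrt2\,\big) \, d\beta_V(u) = 0 \, ,
\qquad z \in V^\perp .
\ee
All odd Taylor coefficients of the entire function $\operatorname{erf}$
are nonzero. Thus $\beta_V$ annihilates all odd powers of linear forms,
hence all odd polynomials, hence all odd continuous functions on $S_V$.
This proves \eqref{vanish} for $V \neq \RR^n$. For $V=\RR^n$ the sphere
$S_V$ is empty, and $\alpha_V$ is a multiple of the point mass at $0$. It
vanishes because the total masses of all the $\alpha_V$ add up to
$\mu(X)=0$.

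\medskip
Next we move $\mu$ onto a countable set. Given $\varepsilon>0$, choose a
polynomial $h$ in finitely many ridge functions $g_i(a_i \cdot x)$ with
$\|f-h\| \le \varepsilon$. We may assume that the $a_i$ span $\RR^n$, so
that the sign pattern $(\sgn(a_i \cdot u))_i$ of a unit vector $u$ is
never zero. Let $V \subsetneq W$ be members of $\cV$. For each sign
pattern occurring among the unit vectors of $W \cap V^\perp$, choose an
ordered orthonormal basis of $W \cap V^\perp$ whose first vector has this
pattern. For opposite patterns choose bases which are negatives of each
other. For $u \in S_V$, let $\kappa_V(u)$ be the basis chosen for $V$,
$W = V^+(u)$ and the pattern of $u$. Then $\kappa_V$ is a Borel map with
countably many values, and
\be \label{odd}
\kappa_V(-u) = -\kappa_V(u) \, .
\ee
Since the $g_i$ are bounded, there is for any $\eta>0$ also a Borel map
$\tau_V : V^\perp \to V^\perp$ with finitely many values such that
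$|g_i(a_i \cdot \tau_V(y)) - g_i(a_i \cdot y)| \le \eta$ for all $i$ and
$y$. Concatenating the bases, we define the ideal point
\be
s(\xi) \coloneqq \big( (\kappa_{W_0}(u_1), \dots ,\kappa_{W_{l-1}}(u_l)),
\ \tau_{W_l}(y) \big) \, .
\ee
The map $s$ is constant on each set of a countable Borel partition of $X$.

\medskip
Suppose that $\xi$ satisfies \eqref{chain} for all $a_i$, as almost every
$\xi$ does. If $a_i \perp W_l$, then $a_i \cdot \xi = a_i \cdot y$ and
$a_i \cdot s(\xi) = a_i \cdot \tau_{W_l}(y)$. If $a_i \perp W_{j-1}$ and
$a_i \not\perp W_j$, then $a_i$ is orthogonal to the first $j-1$ bases.
Its product with the first vector of the next basis has the nonzero sign
of $a_i \cdot u_j$, so $a_i \cdot s(\xi) = a_i \cdot \xi$. In either case
the $i$-th ridge function changes by at most $\eta$. For small $\eta$ it
follows that $|h \circ s - h| \le \varepsilon$, and therefore
\be \label{close}
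|f - G \circ s| \le |f - f \circ s| + d \le 3\varepsilon + d
\qquad |\mu|\text{-almost everywhere} \, .
\ee
On the other hand, writing $\kappa_V(u) = (c_1,\dots,c_r)$, put
\[
A_V(u) \coloneqq \sum_{q=1}^r A\big(V + \spn\{c_1,\dots,c_{q-1}\},\, c_q\big) \, .
\]
These Borel functions are odd by \eqref{odd}. They are uniformly bounded,
as is $B$, by \eqref{recover}. Additivity means
$G(s(\xi)) = \sum_j A_{W_{j-1}}(u_j) + B(W_l,\tau_{W_l}(y))$. So
\eqref{vanish} gives
\be
\int G \circ s \ d\mu = \sum_{V \in \cV} \Big( \int A_V \, d\beta_V
+ \int B(V,\tau_V(y)) \, d\alpha_V(y) \Big) = 0 \, .
\ee
Together with \eqref{close} this yields \eqref{goal}, since $\varepsilon$
was arbitrary. Parts (i) and (ii) are proved.

\medskip
The first inequality in \eqref{four} follows from the properties of
$\delta$ noted in the introduction. For the second one we assume at first
that $f \in \cD$, and construct an additive function near $f$. For a unit
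vector $e$, the formula $(T_ef)(x) = \lim_{t \to \infty} f(x+te)$ defines
a unital contractive endomorphism of $\cD$, since it maps each ridge
function to itself or to a constant. Put
$T_{\ve} = T_{e_k} \cdots T_{e_1}$. Then $T_{\ve}f$ is invariant under
translations in $V_k$, and $(T_{\ve}f)(x) = f(\ve,x)$ for $x \perp V_k$,
as one checks on ridge functions. Fix an orthonormal basis $\vb_V$ of
each subspace $V$ and set
\be
f_V \coloneqq \tfrac12 (T_{\vb_V}+T_{-\vb_V}) f \, , \qquad
A(V,e) \coloneqq \tfrac12 (T_e f_V - T_{-e} f_V)(0) \, ,
\ee
where $f_{\{0\}}=f$. Let $\vp$ be any orthonormal basis of a subspace $W$.
The choice $y=x$ in \eqref{defect} shows that
$\frac12(T_{\vp}+T_{-\vp})f$ differs from $f_W$ by at most $\delta(f)/2$.
The choice $\ve'=-\ve$, $y=0$ shows that $\frac12(T_{\vp}-T_{-\vp})f$
differs from its value at $0$ by at most $\delta(f)/2$. Hence
\[
\big\| T_{\vp}f - f_W - \tfrac12 (T_{\vp}f - T_{-\vp}f)(0) \big\|
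\le \delta(f) \, .
\]
Averaging over $\vp=(\vb_V,e)$ and $\vp=(-\vb_V,e)$, where $e \in S_V$,
we arrive at
\be
\| T_e f_V - f_{V+\RR e} - A(V,e) \| \le \delta(f) \, .
\ee
Since the $T_e$ are contractions which fix the constants, $k$
applications of this estimate give
\be
\Big| f(\ve,x) - \sum_{j=1}^k A(V_{j-1},e_j) - f_{V_k}(x) \Big|
\le k\,\delta(f) \, .
\ee
Thus $\dist(f,\cN_\varphi) \le n\,\delta(f)$ for $f \in \cD$, by (ii).
For arbitrary bounded $f$, the function $\tilde f$ in \eqref{insert}
satisfies $\delta(\tilde f) \le 3\delta(f)$. So
$\dist(f,\cN_\varphi) \le (3n+\frac12)\,\delta(f)$, which implies
\eqref{four}.

\medskip
It remains to show that the constant must grow linearly. For $n \ge 3$,
consider in coordinates
\be
f \coloneqq \sum_{j=1}^{n-2} r_j\, r_{j+1}\, r_{j+2} \, , \qquad
r_j(x) \coloneqq \frac{x_j}{(1+x_j^2+\dots+x_n^2)^{1/2}} \, .
\ee
Like the maps $\pi_V$, the functions $r_j$ have limits at all ideal
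points. Let $\ve$ span $V$, and let $q$ be the index of the last
coordinate which does not vanish identically on $V$ (with $q=0$ if
$V=\{0\}$). For $j \le q$ the limit $r_j(\ve,x)$ is independent of $x$
and changes sign under $\ve \mapsto -\ve$. For $j>q$ it equals $r_j(x)$.
So the terms of $f$ with $j+2 \le q$ or $j>q$ cancel in \eqref{defect}.
At most two terms remain, whence $\delta(f) \le 8$.

\medskip
Now let $b_1,\dots,b_n$ be the standard basis. At the ideal points
$((\sigma_1b_1,\dots,\sigma_nb_n),0)$, $\sigma \in \{\pm1\}^n$, one has
$r_j=\sigma_j$, and every additive function is affine in $\sigma$. Let
$\sigma^0=(1,\dots,1)$. For $i=1,2,3$, let $\sigma^i_j=1$ if
$j \equiv i \pmod 3$ and $\sigma^i_j=-1$ otherwise. These four vectors
add up to zero, so an affine function has the same mean over the
$\sigma^i$ as over the $-\sigma^i$. But $f$ equals $n-2$ at the former
points and $-(n-2)$ at the latter. Hence
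$\dist(f,\cN_\varphi) \ge n-2$, and the theorem is proved.

\section{Concluding remarks}

The theorem reduces uniform approximation by shallow networks to a
question about limits, in which the activation no longer appears. As an
illustration, let $f$ be continuous with $f(tu) \to h(u)$ for
$t \to \infty$, uniformly for unit vectors $u$. Then $f(\ve,x)=h(e_1)$
for $k \ge 1$. Let $M$ and $m$ be the maximum and the minimum of the even
part of $h$. In \eqref{add}, take the odd part of $h$ for
$A(\{0\},\cdot)$ and $f$ for $B(\{0\},\cdot)$, and put $A(V,\cdot)=0$ and
$B(V,\cdot)=(M+m)/2$ for $V \neq \{0\}$. Since $\delta(f) \ge 2(M-m)$,
parts (ii) and (iii) give
\be
\dist(f,\cN_\varphi) = \tfrac12 (M-m) = \tfrac14\,\delta(f) \, .
\ee
So the constant $\frac14$ in \eqref{four} is sharp. For instance, the
function $x_1(1+|x|^2)^{-1/2}$ is a uniform limit of shallow networks,
while for $n \ge 2$ no shallow network approximates its square better
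than the constant $\frac12$.

\medskip
We finally pass to activations which may be unbounded. Let
$\varphi \in C(\RR)$, and suppose that there are polynomials
$p_+ \neq p_-$ with $\varphi(t)-p_\pm(t) \to 0$ for $t \to \pm\infty$.
This covers ReLU and its positive integer powers, as well as softplus,
ELU and GELU. We prove two statements.

\medskip\noindent
(1) \ \emph{The bounded members of $\cN_\varphi$ form a dense subspace of
$\cS$.} Consequently, if $f$ is any function and $h \in \cN_\varphi$ is
such that $f-h$ is bounded, then $\dist(f,\cN_\varphi)=\dist(f-h,\cS)$,
and the theorem applies to $f-h$. If there is no such $h$, the distance
is infinite.

\medskip
For the proof, apply the difference operator
$\psi \mapsto \psi(\cdot+1)-\psi$ to $\varphi$ as many times as the degree
of $p_+-p_-$. The result is the sum of a sigmoidal function and a
polynomial $q$ without constant term. The operators
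$\psi \mapsto \psi(2\,\cdot)-2^j\psi$, applied successively for
$1 \le j \le \deg q$, remove $q$. They multiply the limits of the
sigmoidal part by the nonzero factors $1-2^j$. So $\cN_\varphi$ contains
$\cN_\psi$ for some sigmoidal $\psi$, and the latter space is dense in
$\cS$.

\medskip
Conversely, let $h \in \cN_\varphi$ be bounded. Write
$h(x) = c + \sum_i g_i(a_i \cdot x)$, where the $a_i$ are nonzero and
pairwise non-proportional and the $g_i$ have polynomial asymptotes. Given
$i$, choose $v \perp a_i$ with $a_j \cdot v \neq 0$ for all $j \neq i$.
There is a polynomial $Q$ such that, for each $x$,
\be
h(x+tv) = g_i(a_i \cdot x) + Q(x,t) + o(1) \, , \qquad t \to \infty \, .
\ee
Since $h$ is bounded, $Q$ does not depend on $t$, and
$|g_i(a_i \cdot x)+Q(x,0)| \le \|h\|$. Restricting $x$ to $\RR a_i$, we
see that $g_i$ is a polynomial plus a bounded function. The bounded part
has polynomial asymptotes, hence finite limits. So $h$ is a sum of ridge
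functions and a polynomial. This polynomial is bounded and therefore
constant, proving $h \in \cS$.

\medskip\noindent
(2) \ Let the asymptotes be affine, $p_\pm(t)=c_\pm t+d_\pm$, and put
$\rho(t) = c_\pm t$ for $\pm t \ge 0$. Let $\cN^0_\varphi = \cH^0$ be the
space of linear functions, and define
\[
\cN^L_\varphi \coloneqq \spn\{\varphi(u+b) : u \in \cN^{L-1}_\varphi,\
b \in \RR\} \, , \qquad
\cH^L \coloneqq \spn\{\rho(u) : u \in \cH^{L-1}\} \, .
\]
These are the networks with $L$ hidden layers and their positively
homogeneous counterparts. \emph{Their uniform closures are}
\be \label{deep}
\overline{\cN^1_\varphi} = \cH^1 \oplus \cS \, , \qquad
\overline{\cN^L_\varphi} = \cH^L \oplus \cD \quad (L \ge 2) \, ,
\qquad \overline{\cH^L} = \cH^L .
\ee
In particular, $f$ is a uniform limit of shallow ReLU networks if and
only if it is the sum of a finite linear combination of functions
$\max(a \cdot x,0)$ and a bounded function with vanishing four-point
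defect.

\medskip
A bounded function which is positively homogeneous of degree one
vanishes. So the sums in \eqref{deep} are direct, and all right-hand
sides are closed under uniform limits. The first equation follows from
(1), because $\varphi(a \cdot x+b)-\rho(a \cdot x)$ is a ridge function.
For the second one, note that $(s,t) \mapsto \varphi(s+t)-\rho(s)$
extends continuously to $[-\infty,\infty] \times \RR$. Every
$u \in \cH^{L-1}$ is continuous and piecewise linear with finitely many
pieces. It is therefore a finite maximum of finite minima of linear
functions \cite{Ov}, and extends to a continuous map from $X$ to
$[-\infty,\infty]$. Thus $\varphi(u+w)-\rho(u) \in \cD$ for all
$w \in \cD$. By induction on $L$ we obtain
\be
\cN^L_\varphi \subset \cH^L+\cD \, , \qquad
\cH^L \subset \cN^L_\varphi+\cD \, .
\ee
It remains to see that $\cD \subset \overline{\cN^L_\varphi}$ for
$L \ge 2$, which is shown in \cite{vN} for sigmoidal activations. If
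$w \in \overline{\cN^L_\varphi}$ is bounded and $g \in C(\RR)$, then
$g \circ w \in \overline{\cN^{L+1}_\varphi}$, since by (1) shallow
networks approximate $g$ on compact intervals. By polarization, products
of ridge functions are linear combinations of powers of elements of
$\cS$. This settles $L=2$, and the choice $g(t)=t$ carries the inclusion
to all larger $L$.

\medskip
So the bounded functions which can be approximated on the whole space
are the same for all activations considered in (2): they form the space
$\cS$ for one hidden layer and the algebra $\cD$ for more. Being based on
duality, our argument gives no bound on the number of neurons needed for
a prescribed accuracy. It would be of interest to find such bounds in
terms of the rate at which a function approaches its limits.

\end{document}
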